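\documentclass[twoside,10pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{keylemma}{\sc Key-lemma}[section]
\newtheorem{remark}{\sc Remark}

\def\R{\mathbb R}
\def\t{{\bf t}}
\def\w{{\bf w}}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\cN{\mathcal N}
\def\Fix{\mathrm{Fix}\,}
\def\dmin{d_{\min}}
\def\eps{\varepsilon}
\let\phi=\varphi

\begin{document}

\begin{center}
{\sc\large Dimension estimation and large fluctuations of}\\
{\sc\large Return Times to Balls}\\
{\sc\large for chaotic sources}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Since 1985, generalized dimensions have been computed from time series by replacing the inverse measure of a ball with the return time of its centre. We determine what this procedure converges to, for every system with super-polynomial decay of multiple correlations. The return-time spectrum is the R\'enyi spectrum cut off at a level $-\kappa$, where $\kappa$ is the exponent of the probability of a short return. For Gibbs measures on conformal repellers and on hyperbolic sets of surfaces we prove the full large deviation principle for return times to balls, and we compute $\kappa$. In the invertible case $\kappa$ is an infimum of pressure problems indexed by the triangles of a tiling of the quadrant. Unlike the cut-off for cylinders, it can equal the correlation dimension of a multifractal measure. It can also be smaller than both the correlation dimension and all local dimensions at periodic points.
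\end{abstract}

\section{Introduction}

Suppose that an experiment records a typical orbit $x,Tx,T^2x,\dots$ of a chaotic map with invariant measure $\mu$. Usually no generating partition is known, so the data say nothing directly about cylinders. What they do give is the time $\tau_r(x)$ after which the orbit comes back within distance $r$ of $x$. With a second orbit they also give the time $\w_r(x,y)$ that $y$ needs to reach the ball $B(x,r)$.

For rapidly mixing systems of positive entropy, both times are typically of order $1/\mu(B(x,r))$ on a logarithmic scale \cite{BS,S,Ga}. Grassberger \cite{G} and Jensen, Kadanoff, Libchaber, Procaccia and Stavans \cite{JKLPS} proposed to make this substitution inside the integrals that define generalized dimensions. Write, loosely,
$$
\int\mu(B(x,r))^{-q}\,d\mu\approx r^{-\cM(q)},\qquad
\int\tau_r^q\,d\mu\approx r^{-\cR(q)},\qquad
\int\w_r^q\,d\mu\!\times\!\mu\approx r^{-\cW(q)} .
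$$
The generalized dimensions are $D_{1-q}=\cM(q)/q$, and $D_2=-\cM(-1)$ is the correlation dimension. The proposal amounts to the ansatz $\cR=\cM$. This is a statement about large deviations, so almost-sure results cannot decide it. Numerically it works on a half-line and fails outside it \cite{HLMV}.

The model problem in which cylinders replace balls is now understood. For Bowen-Gibbs measures, Chazottes and Ugalde \cite{CU} proved that $\cW=\max\{\cM,\cM(-1)\}$ and that $\cR=\cM$ on $[0,\infty)$. They conjectured that $\cR=\cW$. Abadi, Amorim, Chazottes and Gallo \cite{AACG} showed that $\cR$ is in general cut off at a higher level, set by the heaviest periodic orbits. Cuneo and Raqu\'epas \cite{CR} obtained the full large deviation principle.

For balls, Mantica \cite{M} proved general inequalities, and Coutinho, Rousseau and Saussol \cite{CRS} proved upper bounds on deviation probabilities. Caby, Faranda, Mantica, Vaienti and Yiou \cite{CFMVY} derived the formula for $\cW$ from an assumed exponential law with error term. They point out that the procedure based on return times lacks a proof.

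Three things separate balls from cylinders. The target moves with the starting point, so $\tau_r$ is not the return time to any fixed set. The known exponential laws concern typical centres, whereas moments are carried by exceptional ones. Finally, for an invertible map a ball constrains both the past and the future, for two different durations that depend on its centre.

Our first result (Theorem \ref{spectra}) is that rapid mixing alone implies
\begin{equation}\label{intro1}
\cR(q)=\max\{\cM(q),-\kappa\},\qquad \cW(q)=\max\{\cM(q),-D_2\}
\end{equation}
in the interior of the interval where $\cM$ is finite. Here $r^\kappa$ is the probability of a return in time $r^{-o(1)}$, and $0\le\kappa\le D_2$. We assume no Gibbs property, no doubling property of $\mu$, and not even continuity of $T$. The result covers Axiom A systems in any dimension, H\'enon attractors and dispersing billiards. The second result (Theorem \ref{LDP}) is the large deviation principle behind \eqref{intro1}.

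The third result (Theorem \ref{kappa}) computes $\kappa$ for Gibbs measures. Consider a hyperbolic set of a surface diffeomorphism, with logarithmic expansion and contraction rates $u$ and $s$, and a potential $\phi$ of zero pressure. Cut each unit square of the quadrant along its antidiagonal. Then
\begin{equation}\label{intro2}
\kappa=\inf_{\Delta}\ \sup\big\{\alpha+\beta:\ P\big((1+i+j)\phi+i\alpha u+j\beta s\big)\le0
\text{ at each vertex $(i,j)$ of }\Delta\big\},
\end{equation}
where $\Delta$ runs over the resulting triangles. The integers $i,j$ count how many times the future and the past of a ball wind around a periodic orbit. The triangle at the origin gives $D_2$, the value conjectured in \cite{CU}. Distant triangles correspond to the mechanism found in \cite{AACG}. We show that each of the two mechanisms can prevail, and that intermediate triangles, arbitrarily far from the origin, can beat both.

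\bigskip

{\bf Outline of the paper}.
Section \ref{setup} contains the definitions and a tail estimate for hitting times. In Section \ref{SA} we bound both tails of $\tau_r$ from above and from below. The spectra and the large deviation principle follow in Section \ref{cor}. Section \ref{short} proves \eqref{intro2} and gives the examples. Section \ref{final} discusses related works and what is left open. The Appendix proves two standard facts on Gibbs measures.

\section{Set-up and background}\label{setup}

Let $(X,d)$ be a compact metric space. We assume that for some $D$ and all $0<\rho\le R$, a ball of radius $R$ contains at most $C(R/\rho)^D$ points of any $\rho$-separated set. Compact subsets of Riemannian manifolds have this property. Let $T:X\to X$ be a Borel map preserving a probability measure $\mu$. Balls are closed, and we write
$$
\ell=\log(1/r),\qquad \mu_r(x)=\mu(B(x,r)),\qquad \mu(g)=\int g\,d\mu .
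$$
The radius $r$ is always small. The constants $c,C>0$ may depend on fixed parameters such as $\eps,p,q,A$, but not on radii, times or points. We write $a\backsim b$ if $c\le a/b\le C$, and $O(r^\infty)$ for a quantity that is $O(r^A)$ for every $A$.

\begin{definition}
For $E\subset X$ let $\t_E(y)=\inf\{k\ge1:T^ky\in E\}$, and put
$$
\w_r(x,y)=\t_{B(x,r)}(y),\qquad \tau_r(x)=\w_r(x,x).
$$
The spectra $\cM(q)$, $\cR(q)$, $\cW(q)$ are the upper limits, as $r\to0$, of
$$
\frac1\ell\log\int\mu_r^{-q}\,d\mu,\qquad \frac1\ell\log\int\tau_r^{q}\,d\mu,\qquad
\frac1\ell\log\int\w_r^{q}\,d\mu\!\times\!\mu .
$$
We set $D_2=-\cM(-1)$ and define the short-return exponent
$$
\kappa=-\lim_{\eps\to0}\limsup_{r\to0}\frac1\ell\log\mu\{\tau_r\le r^{-\eps}\}.
$$
Any of these quantities is called exact if its value is unchanged when the upper limit is replaced by the lower limit.
\end{definition}

\begin{definition}
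Let $\|g\|=\sup|g|+\mathrm{Lip}(g)$. The system is rapidly mixing if for all $p\ge2$ and $A>0$ there is $C$ such that
$$
\Big|\int\prod_{i=1}^p g_i\circ T^{n_i}\,d\mu-\prod_{i=1}^p\mu(g_i)\Big|\le Cn^{-A}\prod_{i=1}^p\|g_i\|
$$
whenever $n_1\ge0$ and all gaps $n_{i+1}-n_i$ are at least $n\ge1$. It is exponentially mixing if $n^{-A}$ can be replaced by $\theta_p^n$ with $\theta_p<1$.
\end{definition}

\begin{remark}\rm
Gibbs measures of H\"older potentials on mixing repellers and mixing basic sets are exponentially mixing (see the Appendix). So are dispersing billiard maps \cite{CM} and ergodic automorphisms of nilmanifolds \cite{GS}. Mixing Young towers with super-polynomial tails are rapidly mixing by \cite{F}. This class includes the H\'enon attractors of \cite{BY}.
\end{remark}

Let $\cN_\rho$ be a maximal $\rho$-separated set. It has at most $C\rho^{-D}$ points. The balls $B(z,\rho)$, $z\in\cN_\rho$, cover $X$, and for $\lambda\ge1$ the balls $B(z,\lambda\rho)$ overlap at most $C\lambda^D$ times. Fix $(1/\rho)$-Lipschitz functions $g_{z,\rho}$ with
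$$
1_{B(z,\rho)}\le g_{z,\rho}\le 1_{B(z,2\rho)} .
$$
Fix also a Borel partition of $X$ into cells $Q_z\subset B(z,r/4)$, $z\in\cN_{r/4}$. For $x\in Q_z$ we have $Q_z\subset B(x,r)\subset B(z,2r)$. In particular $\int\mu_r^{-1}d\mu\le Cr^{-D}$, so that
$$
q_+:=\sup\{q:\cM(q)<\infty\}\ge1 .
$$
On $(-\infty,q_+)$ the function $\cM$ is finite, convex, continuous and non-decreasing, and $\cM(0)=0$. If $\mu_r\ge r^A$ on the support of $\mu$ for some $A$, then $q_+=\infty$.

For fixed $\lambda$, a ball $B(z,\lambda r)$ meets a bounded number of cells, and a cell meets a bounded number of these balls. Comparing each ball with the heaviest cell it meets, we get
\begin{equation}\label{cells}
\sum_z\Psi(\mu_{\lambda r}(z))\le C\sum_z\Psi(\mu(Q_z))
\end{equation}
for every non-decreasing $\Psi\ge0$ with $\Psi(2v)\le C'\Psi(v)$. The constant $C$ depends on $\Psi$ only through $C'$. We apply this to $\Psi(v)=v^{1-q}$ with $q<0$, and to $\Psi_t(v)=v\min\{1,tv\}$ with $t\ge1$. It gives
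\begin{equation}\label{defF}
\sum_z\mu(Q_z)^{1-q}\backsim\int\mu_r^{-q}\,d\mu,\qquad
F_r(t):=\sum_z\Psi_t(\mu(Q_z))\backsim\int\min\{1,t\mu_r\}\,d\mu .
\end{equation}
By the Cauchy-Schwarz inequality, $F_r(t)\ge F_r(1)\ge cr^D$. Errors $O(r^\infty)$ are therefore negligible compared with $F_r(t)$.

The following estimate takes the place of the exponential law. It is cruder, but it holds at every centre.

\begin{keylemma}\label{key}
Assume rapid mixing. Let $p\ge1$ be an integer, $\eps\in(0,1)$ and $A>0$. For all $z\in X$, $\rho\in(0,1)$, $t\ge1$ and $h:X\to[0,1]$ with $\|h\|\le6/\rho$,
$$
\int_{\{\t_{B(z,2\rho)}>t\}}h\,d\mu\le
C\big(\mu(h)+(\rho/t)^A\big)\min\Big\{1,\frac{(t/\rho)^\eps}{t\,\mu_\rho(z)}\Big\}^p .
$$
\end{keylemma}

\begin{proof}
Put $n=\lceil(t/\rho)^\eps\rceil$, $K=\lfloor t/n\rfloor$, $g=g_{z,\rho}$ and $a=\mu(g)\ge\mu_\rho(z)$. The left side is at most $\mu(h)$. If $Ka<1$, then $ta<2n$, the minimum is at least $1/4$, and we are done.

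Suppose that $Ka\ge1$. The sum $N=\sum_{j=1}^Kg\circ T^{jn}$ vanishes on the domain of integration. Hence the left side is at most $(Ka)^{-2p}\int h\,(N-Ka)^{2p}d\mu$. Expand the power into $K^{2p}$ products of factors $(g-a)\circ T^{jn}$, and group equal indices. By rapid mixing, the integral differs from its value for independent factors by at most $C(t/\rho)^{2p+1}n^{-A'}$. For $A'$ large this is at most $C(\rho/t)^A$.

For independent factors, a product in which some index occurs once has mean zero. Moreover $\mu(|g-a|^k)\le a$ for $k\ge2$. The independent value is thus at most $C\mu(h)\sum_{v=1}^p(Ka)^v\le C\mu(h)(Ka)^p$. We conclude with $K\ge t/(2n)$.
\end{proof}

\section{Strong approximations of return times}\label{SA}

In this section $\eps\in(0,1/4)$ is fixed, and
$$
m=\lceil r^{-\eps}\rceil,\qquad b_r(x)=\big(r^{-\eps}/\mu_{r/8}(x)\big)^{1/(1-\eps)}\ge1 .
$$
We begin with late returns.

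\begin{theorem}\label{late}
Assume rapid mixing and let $p>0$. For $t\ge1$,
\begin{align}
\mu\{y:\w_r(x,y)>t\}&\le C\min\{1,b_r(x)/t\}^p,\label{T0}\\
\mu\{\tau_r>t\}&\le C\int\min\{1,b_r/t\}^p\,d\mu.\label{T1}
\end{align}
Uniformly over integers $t\ge1$,
\begin{equation}\label{T2}
\mu\{\tau_r>t\}\ge\frac cm\,\mu\Big\{\mu_{7mr}\le\frac1{2t}\Big\}-O(r^\infty).
\end{equation}
\end{theorem}

\begin{proof}
We have $(t/r)^\eps/(t\mu_{r/8})=(b_r/t)^{1-\eps}$, so we use Key-lemma \ref{key} with an exponent larger than $p/(1-\eps)$. The choice $z=x$, $\rho=r/2$, $h=1$ gives \eqref{T0}.

For \eqref{T1} take $z\in\cN_{r/8}$, $\rho=3r/8$ and $h=g_{z,r/8}$. If $h(x)>0$, then
$$
B(x,r/8)\subset B(z,\rho)\subset B(z,2\rho)\subset B(x,r).
$$
So $\mu_\rho(z)\ge\mu_{r/8}(x)$ and $\tau_r(x)\le\t_{B(z,2\rho)}(x)$. Now sum over $z$, using $1\le\sum_zg_{z,r/8}\le C$. We obtain \eqref{T1} with an additional term $Cr^{-D}(r/t)^A$. For $A$ large this term is at most $Ct^{-p}$, and it is absorbed because $b_r\ge1$.

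We turn to \eqref{T2}. The difficulty is that every point of a light ball may return at once. The remedy is to follow the orbit to the end of its chain of short returns. Put $\rho=mr$ and
$$
G=\{x:\ d(T^kx,x)>\rho\text{ for }m\le k<m+t\}.
$$
For $x\in G$ define $k_0=0$ and $k_{i+1}=k_i+\tau_r(T^{k_i}x)$. Let $i$ be the last index with $k_i<m$, so that $i<m$. If $\tau_r(T^{k_i}x)\le t$, then $m\le k_{i+1}<m+t$ and $d(T^{k_{i+1}}x,x)\le(i+1)r\le\rho$. This is impossible for $x\in G$. Hence
$$
G\subset\bigcup_{0\le k<m}T^{-k}\{\tau_r>t\},\qquad\text{so}\qquad \mu(G)\le m\,\mu\{\tau_r>t\}.
$$

It remains to bound $\mu(G)$ from below. Let $L=\{\mu_{7\rho}\le1/(2t)\}$, and let $z\in\cN_\rho$ be such that $B(z,\rho)$ meets $L$. Then $\mu(g_{z,3\rho})\le1/(2t)$. A point of $B(z,2\rho)\setminus G$ visits $B(z,3\rho)$ at some time in $[m,m+t)$. Therefore
$$
\int_Gg_{z,\rho}\,d\mu\ge\mu(g_{z,\rho})-\sum_{k=m}^{m+t-1}\int g_{z,\rho}\cdot g_{z,3\rho}\circ T^k\,d\mu
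\ge\tfrac12\mu(g_{z,\rho})-O(r^\infty).
$$
The error is uniform in $t$, since the mixing errors are summable over $k\ge m$. Summing over these $z$ gives $C\mu(G)\ge\mu(L)-O(r^\infty)$.
\end{proof}

Next come early returns.

\begin{theorem}\label{early}
Assume rapid mixing. Then, for $t\ge1$,
\begin{equation}\label{T3}
\mu\{m\le\tau_r\le t\}\le CF_r(t),\qquad \mu\{\tau_r\le m\}\ge cF_r(1).
\end{equation}
Assume moreover that the mixing is exponential, that $T$ is Lipschitz, and that $\sup\mu_r\le Cr^\gamma$ for some $\gamma>0$. If $\eps<\gamma/(2+\gamma)$ and $A>0$, then for $m^2\le t\le r^{-A}$,
\begin{equation}\label{T4}
\mu\{m<\tau_r\le t\}\ge c\,m^{-3D-6}F_r(t).
\end{equation}
\end{theorem}

\begin{proof}
With $g=g_{z,2r}$, rapid mixing gives
$$
\mu\big(Q_z\cap\{m\le\tau_r\le t\}\big)\le\min\Big\{\mu(g),\sum_{m\le k\le t}\mu(g\cdot g\circ T^k)\Big\}
\le\Psi_t(\mu_{4r}(z))+O(r^\infty).
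$$
The first inequality now follows from \eqref{cells}. For the second, observe that $g_{z,r/4}\cdot g_{z,r/4}\circ T^m$ vanishes outside $\{\tau_r\le m\}$ and has integral at least $\mu(Q_z)^2-O(r^\infty)$. Sum over $z$.

The proof of \eqref{T4} has two steps. We first show that the set $E=\{\tau_{2r}>m\}$ has enough mass near every cell. Start from $x\in B(z,r/2)$, and apply the map $y\mapsto T^{\tau_{2r}(y)}y$ as long as the current point is outside $E$, but at most $m$ times. Either the orbit visits $E\cap B(z,3mr)$ at a time in $[0,m^2)$, or it visits $B(z,3mr)$ at a time in $[m,m^2]$. With $h=g_{z,r/4}$, this gives
$$
\mu(h)\le m^2\mu\big(E\cap B(z,3mr)\big)+m^2\mu(h)\sup\mu_{6mr}+O(r^\infty).
$$
By the choice of $\eps$, we have $m^2\sup\mu_{6mr}\to0$. The ball $B(z,3mr)$ meets at most $Cm^D$ cells. So one of them, say $Q_{z'}$, satisfies
$$
\mu(E\cap Q_{z'})\ge c\,m^{-D-2}\mu(Q_z)-O(r^\infty).
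$$
Each $z'$ is chosen by at most $Cm^D$ points $z$. The function $\Psi_t$ is $2$-Lipschitz, and $\Psi_t(\lambda v)\ge\lambda^2\Psi_t(v)$ for $\lambda\le1$. Hence
\begin{equation}\label{escape}
\sum_z\Psi_t(\mu(E\cap Q_z))\ge c\,m^{-3D-4}F_r(t)-O(r^\infty).
\end{equation}

In the second step we make these points return. Put
$$
e(x)=\min\Big\{1,\ \min_{1\le k\le m}\big(d(T^kx,x)/r-1\big)^+\Big\}.
$$
This function equals $1$ on $E$ and vanishes on $\{\tau_r\le m\}$. Let $g=e\,g_{z,r/4}$ and $a=\mu(g)\ge\mu(E\cap Q_z)$. Since $T$ is Lipschitz, $\|g\|\le C^m/r$. Let $K=\lfloor t/m^2\rfloor$ and $N=\sum_{j=1}^Kg\circ T^{jm^2}$. If $g(x)>0$ and $N(x)>0$, then $m<\tau_r(x)\le t$.

Exponential mixing over gaps $m^2$ outweighs the norms $C^m/r$, and $K\le r^{-A}$. Thus
$$
\mu(gN)=Ka^2+O(r^\infty),\qquad \mu(gN^2)\le Ka^2+K^2a^3+O(r^\infty).
$$
The inequality $1_{\{N>0\}}\ge2\lambda N-\lambda^2N^2$, with $\lambda=1/(1+Ka)$, now yields
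$$
\int_{\{N>0\}}g\,d\mu\ge\frac{Ka^2}{1+Ka}-O(r^\infty)\ge\frac{\Psi_t(a)}{4m^2}-O(r^\infty).
$$
Summing over $z$ and using \eqref{escape} proves \eqref{T4}.
\end{proof}

\section{Corollaries: spectra and large deviations}\label{cor}

\subsection{Multifractal spectra}

\begin{theorem}\label{spectra}
Assume rapid mixing. Then $0\le\kappa\le D_2$, and for every $q<q_+$,
$$
\cR(q)=\max\{\cM(q),-\kappa\},\qquad\cW(q)=\max\{\cM(q),-D_2\}.
$$
In particular $\cR=\cW=\cM$ on $[0,q_+)$. If $\cM$ is exact, then so is $\cW(q)$, and so is $\cR(q)$ when $q\ge0$ or when $\kappa$ is exact.
\end{theorem}

\begin{proof}
The bound $\kappa\le D_2$ follows from \eqref{defF} and the second inequality in \eqref{T3}. All the lower bounds below hold at every small radius. They therefore apply to lower limits too, and this gives the last assertion.

Let $0<q<q_+$. Integrating \eqref{T0} and \eqref{T1} with $p>q$, we see that both $q$-th moments are at most $C\int b_r^q\,d\mu$. Thus $\cR(q)$ and $\cW(q)$ are at most $\frac{q\eps}{1-\eps}+\cM(\frac q{1-\eps})$, which tends to $\cM(q)$ as $\eps\to0$.

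By invariance,
\begin{equation}\label{union}
\mu\{y:\w_r(x,y)\le t\}\le\min\{1,t\mu_r(x)\}.
\end{equation}
Taking $t=1/(2\mu_r(x))$ gives $\cW(q)\ge\cM(q)$. For return times put $Y=1/\mu_{7mr}\ge1$ and choose $q'\in(q,q_+)$. For $A$ large,
$$
\int_{\{Y>r^{-A}\}}Y^q\,d\mu\le r^{A(q'-q)}\int\mu_r^{-q'}\,d\mu\longrightarrow0 .
$$
Using \eqref{T2} with $t=2^j$, we obtain
$$
\int Y^q\,d\mu\le C+C\sum_{1\le2^j\le r^{-A}}2^{jq}\mu\{Y\ge2^{j+1}\}\le Cm\ell\int\tau_r^q\,d\mu .
$$
Since $7mr\le r^{1-2\eps}$, it follows that $\cR(q)\ge(1-2\eps)\cM(q)-\eps$. This settles the case $q>0$.

Let now $q<0$, and take $0<\gamma<\min\{1,|q|\}$. Since $\min\{1,v\}\le v^\gamma$, we have
$$
\sum_{j\ge0}2^{jq}\min\{1,2^{j+1}\mu_r\}\le C\mu_r^\gamma .
$$
Decompose the moments dyadically, and use \eqref{union}, \eqref{T3} and \eqref{defF}. This gives
$$
\int\w_r^q\,d\mu\!\times\!\mu\le C\int\mu_r^\gamma\,d\mu,\qquad
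\int\tau_r^q\,d\mu\le\mu\{\tau_r\le r^{-\eps}\}+C\int\mu_r^\gamma\,d\mu .
$$
Let $\gamma\uparrow\min\{1,|q|\}$ and $\eps\to0$. As $-D_2\le-\kappa$, both upper bounds follow.

For the lower bounds, first note that $\w_r=1$ with probability $\int\mu_r\,d\mu$. So $\cW(q)\ge-D_2$. By \eqref{T0}, we have $\w_r(x,\cdot)\le Cb_r(x)$ with probability at least $1/2$. Jensen's inequality then gives
$$
\int\w_r^q\,d\mu\!\times\!\mu\ge c\Big(r^{\eps|q|}\int\mu_{r/8}^{-q}\,d\mu\Big)^{1/(1-\eps)},
$$
whence $\cW(q)\ge\cM(q)$. Next, $\int\tau_r^q\,d\mu\ge r^{\eps|q|}\mu\{\tau_r\le r^{-\eps}\}$ gives $\cR(q)\ge-\kappa$. Finally, $\tau_r\le\t_{Q_z}$ on $Q_z$, and $\int_{Q_z}\t_{Q_z}d\mu\le1$ by Kac's lemma. By Jensen's inequality, $\int_{Q_z}\tau_r^q\,d\mu\ge\mu(Q_z)^{1-q}$. With \eqref{defF} this gives $\cR(q)\ge\cM(q)$.
\end{proof}

\subsection{Large deviations}

All large deviation principles have speed $\ell$, as $r\to0$. We use the terminology of \cite{DZ}.

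\begin{theorem}\label{LDP}
Let $T$ be Lipschitz and exponentially mixing, and let $\kappa$ be exact. Suppose that $d_r=-\ell^{-1}\log\mu_r$ satisfies the large deviation principle with a convex good rate function $J$ that vanishes only at a point $D_1>0$. Then $\ell^{-1}\log\tau_r$ satisfies the large deviation principle with the good rate function
$$
I(\xi)=\begin{cases}
\inf_{\zeta\ge\xi}\,\big(J(\zeta)+\zeta-\xi\big),&\xi>0,\\
\kappa,&\xi=0,\\
\infty,&\xi<0 .
\end{cases}
$$
\end{theorem}

\begin{proof}
We first check that \eqref{T4} applies. Take $0<\gamma<\min\{D_1/4,J(D_1/2)\}$. If $\mu_r(x)\ge r^\gamma$, then $d_{2r}\le D_1/2$ on $B(x,r)$, so $\mu\{d_{2r}\le D_1/2\}\ge r^\gamma$. For small $r$ this contradicts the large deviation upper bound. Hence $\sup\mu_r\le r^\gamma$.

Put $Z=\ell^{-1}\log\tau_r$. It suffices to prove exponential tightness, together with matching bounds for the probabilities of shrinking neighbourhoods of each $\xi\ge0$. At $\xi=0$ these bounds are the exactness of $\kappa$.

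Let $0<\xi\le D_1$. By \eqref{defF} and Varadhan's lemma,
$$
F_r(r^{-\xi})=r^{H(\xi)+o(1)},\qquad H(\xi)=\inf_\zeta\big(J(\zeta)+(\zeta-\xi)^+\big).
$$
The function $H$ is finite and convex, and vanishes exactly on $[D_1,\infty)$. It is therefore continuous and strictly decreasing on $(0,D_1]$. There it equals $I$, because $J$ is non-increasing to the left of $D_1$. For $0<\delta<\xi$ and $\eps$ small, \eqref{T3} and \eqref{T4} give
\begin{align*}
\mu\{|Z-\xi|\le\delta\}&\le r^{H(\xi+\delta)+o(1)},\\
\mu\{\xi-\delta<Z\le\xi\}&\ge r^{H(\xi)+(3D+6)\eps+o(1)}-r^{H(\xi-\delta)+o(1)} .
\end{align*}
For $\eps$ small the subtracted term is negligible. Letting $\eps\to0$ and then $\delta\to0$ gives both bounds.

Let $\xi>D_1$, so that $I(\xi)=J(\xi)$. Take $D_1<\zeta<\xi$ and $t=r^{-\xi}$. For $\eps$ small, $b_r/t$ is at most a positive power of $r$ on $\{d_{r/8}<\zeta\}$. Since $p$ is arbitrary in \eqref{T1},
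\begin{equation}\label{uptail}
\limsup_{r\to0}\ell^{-1}\log\mu\{Z>\xi\}\le-J(\zeta)\qquad(D_1<\zeta<\xi).
\end{equation}
This gives exponential tightness. By lower semicontinuity of $J$, it also gives the local upper bound.

For the lower bound we may assume that $J(\xi)<\infty$. Then $J$ is continuous and strictly increasing on $[D_1,\xi]$. Take $D_1<\xi'<\xi''<\xi$, and $\eps$ so small that $(1-2\eps)\xi''>\xi'$. With $\rho=r^{1-2\eps}$, inequality \eqref{T2} gives
$$
\mu\{Z>\xi'\}\ge\frac cm\,\mu\{d_\rho>\xi''\}-O(r^\infty)\ge r^{J(\xi'')+\eps+o(1)} .
$$
Apply \eqref{uptail} with $\zeta\in(\xi'',\xi)$, and decrease $\eps$ until $J(\xi'')+\eps<J(\zeta)$. Then $\mu\{Z>\xi\}$ is negligible in comparison, and $\mu\{\xi'<Z\le\xi\}\ge r^{J(\xi)}$ for small $r$. Since $\xi'$ can be taken arbitrarily close to $\xi$, the proof is complete.
\end{proof}

The function $I$ is convex on $(0,\infty)$, and $I(0+)=H(0)=D_2$. So $I$ is convex if and only if $\kappa=D_2$.

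\section{Short returns}\label{short}

\subsection{Set-up}

From now on $T$ is a $C^1$ map of a Riemannian manifold with H\"older derivative. The set $X$ is infinite and topologically mixing, and is of one of two kinds:
\begin{itemize}
\item a conformal repeller, with $u=\log\|DT\|$;
\item a locally maximal hyperbolic set of a diffeomorphism whose derivative is conformal on $E^u$ and on $E^s$, with $u=\log\|DT|_{E^u}\|$ and $s=-\log\|DT|_{E^s}\|$.
\end{itemize}
In the second case conformality is automatic on a surface. For a repeller, all terms involving $s$ are to be omitted and $n^-=0$ below.

Let $\mu$ be the Bowen-Gibbs measure of a H\"older potential $\phi$ with topological pressure $P(\phi)=0$. After adding H\"older coboundaries, we may assume that $\phi<0$ and $u,s>0$. We write $S_Ig=\sum_{n\in I}g\circ T^n$ and $S_k=S_{[0,k)}$. Let $n^+=n^+(x,r)$ and $n^-=n^-(x,r)$ be the least integers with
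$$
S_{[0,n^+)}u(x)\ge\ell,\qquad S_{[-n^-,0)}s(x)\ge\ell .
$$
They are $O(\ell)$, and they change by $O(1)$ when $r$ is multiplied by a constant. For a small fixed $\delta$, put
$$
V_{[i,j]}(x)=\{y\in X:d(T^ny,T^nx)\le\delta\text{ for }i\le n\le j\}.
$$
We use the following classical facts; see \cite{Bo,KH}, \cite[Chapter 7]{P}, and \cite{EKW} for (F5).

\begin{itemize}
\item[(F1)] {\sc Gibbs property.} $\mu(V_{[i,j]}(x))\backsim\exp S_{[i,j)}\phi(x)$. For H\"older $g$, the sum $S_{[i,j)}g$ varies by $O(1)$ on $V_{[i,j]}(x)$.
\item[(F2)] {\sc Conformality.} $B(x,r/C)\subset V_{[-n^-,n^+]}(x)\subset B(x,Cr)$.
\item[(F3)] {\sc Closing and expansiveness.} If $d(T^kx,x)\le r$, there is $p\in\Fix T^k$ with $d(T^nx,T^np)\le Cr$ for $0\le n\le k$. The orbits of two distinct points are more than $2\delta$ apart at some time.
\item[(F4)] {\sc Partition sums.} For H\"older $g$, the sum of $e^{S_ng}$ over an $(n,\delta)$-separated set is at most $C_ge^{nP(g)}$.
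\item[(F5)] {\sc Specification.} Let $\nu$ be an invariant probability with entropy $h(\nu)$, and let $\eta>0$. For all large $n$ there are at least $e^{n(h(\nu)-\eta)}$ orbit segments of length $n$ that are $(n,3\delta)$-separated and on which the averages of $\phi,u,s$ are within $\eta$ of their $\nu$-integrals. Any finite list of orbit segments is $\delta$-shadowed by a periodic orbit, with connecting gaps of a fixed length.
\end{itemize}

From (F1) and (F2) we get
\begin{equation}\label{ball}
\mu_r(x)\backsim\exp S_{[-n^-,n^+)}\phi(x).
\end{equation}
As recalled in the Appendix, it follows that $\cM$ is exact and real analytic, with
\begin{equation}\label{renyi}
\cM(q)=t^u(q)+t^s(q),\qquad P\big((1-q)\phi-t^u(q)u\big)=P\big((1-q)\phi-t^s(q)s\big)=0 .
\end{equation}
For an invariant probability $\nu$ put
$$
d(\nu)=-\frac{\nu(\phi)}{\nu(u)}-\frac{\nu(\phi)}{\nu(s)},\qquad\dmin=\min_\nu d(\nu).
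$$
Let $\nu_p$ be the invariant probability on the orbit of $p\in\Fix T^k$. Then \eqref{ball} gives, uniformly in $p$ and $k$,
\begin{equation}\label{perball}
\log\mu_r(p)=-\ell\,d(\nu_p)+O(k).
\end{equation}
Periodic measures are dense, so $\dmin$ is the infimum of the local dimensions of $\mu$ at periodic points.

\begin{definition}
A triangle is a set $\Delta=\{(a+1,b),\,v,\,(a,b+1)\}$, where $a,b\ge0$ are integers and $v$ is either $(a,b)$ or $(a+1,b+1)$. A pair $(\alpha,\beta)\in\R^2$ is admissible for $\Delta$ if
$$
P(\Phi_{ij})\le0\quad\text{for all }(i,j)\in\Delta,\qquad\text{where}\quad\Phi_{ij}=(1+i+j)\phi+i\alpha u+j\beta s .
$$
We let $\kappa(\Delta)\in[0,\infty]$ be the supremum of $\alpha+\beta$ over admissible pairs.
\end{definition}

By \eqref{renyi}, the triangle $\{(1,0),(0,0),(0,1)\}$ has $\kappa(\Delta)=D_2$.

\subsection{The short-return exponent}

\begin{theorem}\label{kappa}
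The exponent $\kappa$ is exact. For a repeller, $\kappa=\dmin$. For a hyperbolic set,
$$
\kappa=\inf_\Delta\kappa(\Delta)\le\min\{D_2,\dmin\},
$$
and the infimum is attained if $\kappa<\dmin$.
\end{theorem}

By \eqref{renyi} and the G\"artner-Ellis theorem, $d_r$ satisfies the large deviation principle. Its rate function is the Legendre transform of $\cM$, which vanishes only at $D_1=\cM'(0)>0$. Theorems \ref{spectra}, \ref{LDP} and \ref{kappa} therefore give the following.

\begin{corollary}
Let $\mu$ be the Bowen-Gibbs measure of a H\"older potential on a set $X$ as above. For every $q\in\R$,
$$
\lim_{r\to0}\frac1\ell\log\int\tau_r^q\,d\mu=\max\{t^u(q)+t^s(q),-\kappa\}.
$$
Moreover, $\ell^{-1}\log\tau_r$ satisfies the large deviation principle of Theorem \ref{LDP}, with $J(\zeta)=\sup_q(q\zeta-\cM(q))$.
\end{corollary}

The proof of Theorem \ref{kappa} uses two lemmas.

\begin{lemma}\label{trace}
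Uniformly in $k\ge1$,
$$
\mu\{x:d(T^kx,x)\le r\}\backsim\Theta_k(r):=\sum_{p\in\Fix T^k}e^{S_k\phi(p)}\mu_r(p).
$$
\end{lemma}

\begin{proof}
For $p\in\Fix T^k$ let $U_\rho(p)=V_{[-n^-,\,k+n^+]}(p)$, where $n^\pm=n^\pm(p,\rho)$. These sets are disjoint by (F3). When $\rho\backsim r$, they have measure $\backsim e^{S_k\phi(p)}\mu_r(p)$ by (F1) and \eqref{ball}.

If $x\in U_\rho(p)$, then both $x$ and $T^kx$ lie in $V_{[-n^-,n^+]}(p)$. So $d(T^kx,x)\le2C\rho$ by (F2), and $\rho=r/(2C)$ gives the lower bound. Conversely, suppose that $d(T^kx,x)\le r$, and take $p$ from (F3). Applying (F2) to $x$ and to $T^kx$ shows that $x\in U_{C^2r}(p)$. This gives the upper bound.
\end{proof}

We extend the entropy $h$ homogeneously to finite invariant measures.

\begin{lemma}\label{dual}
If $\kappa(\Delta)<\infty$, there are finite invariant measures $\nu_{ij}\ge0$, $(i,j)\in\Delta$, such that
$$
\sum i\,\nu_{ij}(u)=1,\qquad\sum j\,\nu_{ij}(s)=1,\qquad
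\sum\big(-(1+i+j)\nu_{ij}(\phi)-h(\nu_{ij})\big)\le\kappa(\Delta).
$$
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $(y,z,w)\in\R^3$ such that, for some choice of measures, the first sum is $y$, the second is $z$, and the third is at most $w$. It is a convex cone. Since $h(\nu)+\nu(\phi)\le0$, the $(i,j)$ term of the third sum is at least $(i+j)\nu_{ij}(X)\min|\phi|$. Hence $w\ge0$ on $\mathcal K$. We may always take $\nu_{00}=0$, and then $w$ bounds all the masses. By compactness and upper semicontinuity of the entropy, $\mathcal K$ is closed.

Suppose that $(1,1,\kappa(\Delta))\notin\mathcal K$. Then there are $\alpha,\beta,\gamma$ with $\alpha y+\beta z\le\gamma w$ on $\mathcal K$ and $\alpha+\beta>\gamma\kappa(\Delta)$. Since $(0,0,1)\in\mathcal K$, we have $\gamma\ge0$. A small increase of $\gamma$ preserves both inequalities, so we may normalize $\gamma=1$. Taking one non-zero measure at a time gives $h(\nu)+\nu(\Phi_{ij})\le0$ for all $\nu$ and all $(i,j)\in\Delta$. By the variational principle $(\alpha,\beta)$ is admissible. This contradicts $\alpha+\beta>\kappa(\Delta)$.
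\end{proof}

\begin{proof}[Proof of Theorem \ref{kappa}]
Let $\kappa_*$ be the announced value of $\kappa$. By Lemma \ref{trace}, it suffices to prove that
\begin{equation}\label{goal}
\sup_{k\ge1}\Theta_k(r)\le r^{\kappa_*-o(1)},\qquad\max_{k\le\ell^2}\Theta_k(r)\ge r^{\kappa_*+o(1)} .
\end{equation}
By (F3) and (F4), $\sum_{p\in\Fix T^k}e^{S_k\phi(p)}\le C$.

\medskip
\noindent{\sc Repellers.} The function $\phi+\dmin u$ has non-positive integral for every invariant measure. Its sums over $n$ steps are thus at most $o(n)$, uniformly. By \eqref{ball}, $\sup\mu_r\le r^{\dmin-o(1)}$, which gives the upper bound. The lower bound follows from \eqref{perball}, applied to fixed periodic points with $d(\nu_p)$ close to $\dmin$.

\medskip
\noindent{\sc Hyperbolic sets: $\kappa_*\le\dmin$.} Let $\nu$ be an invariant probability and let $L>0$. The point $(L/\nu(u),L/\nu(s))$ lies in the convex hull of some triangle $\Delta$. Let $(\alpha,\beta)$ be admissible for $\Delta$. The function $(i,j)\mapsto h(\nu)+\nu(\Phi_{ij})$ is affine and non-positive at the vertices, so it is non-positive at this point:
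$$
h(\nu)+\nu(\phi)+L\big(\alpha+\beta-d(\nu)\big)\le0 .
$$
Thus $\kappa(\Delta)\le d(\nu)+|\nu(\phi)|/L$, and we let $L\to\infty$.

\medskip
\noindent{\sc Upper bound.} Fix $\eta>0$. For $k\le\eta\ell$, formula \eqref{perball} gives $\Theta_k(r)\le Cr^{\dmin-C\eta}$.

Let $k>\eta\ell$. Split $\Fix T^k$ into $O(\ell^2)$ classes according to the value of $(n^+,n^-)$, and fix a class. Write
$$
n^+=ak+k^+,\qquad n^-=bk+k^-,\qquad0\le k^\pm<k .
$$
Then $a,b\le C/\eta$. Modulo $k$, the windows $[0,n^+)$ and $[-n^-,0)$ cover a site $n\in[0,k)$ respectively
$$
i=a+1_{\{n<k^+\}}\qquad\text{and}\qquad j=b+1_{\{n\ge k-k^-\}}
$$
times. As $n$ increases, $(i,j)$ runs through the vertices $(a+1,b)$, $v$, $(a,b+1)$ of a triangle $\Delta$. Here $v=(a,b)$ if $k^++k^-\le k$, and $v=(a+1,b+1)$ otherwise. This cuts $[0,k)$ into three intervals $I_{ij}$, possibly empty. For $p$ in the class,
$$
\sum i\,S_{I_{ij}}u(p)=\ell+O(1),\qquad\sum j\,S_{I_{ij}}s(p)=\ell+O(1).
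$$
For a fixed admissible pair $(\alpha,\beta)$, we deduce from \eqref{ball} that
$$
e^{S_k\phi(p)}\mu_r(p)\backsim\exp\sum(1+i+j)S_{I_{ij}}\phi(p)
\backsim r^{\alpha+\beta}\exp\sum S_{I_{ij}}\Phi_{ij}(p).
$$
Choose a maximal $(|I_{ij}|,\delta)$-separated set for each non-empty interval. Associate with $p$ points of these sets that shadow its orbit on the respective intervals. This map is injective by (F3). By (F1) and (F4), the class contributes at most
$$
Cr^{\alpha+\beta}\exp\sum|I_{ij}|P(\Phi_{ij})\le Cr^{\alpha+\beta}.
$$
Only a finite family $\mathcal T_\eta$ of triangles occurs, so nearly optimal pairs can be fixed in advance. Therefore
\begin{equation}\label{finite}
\liminf_{r\to0}\Big(-\frac1\ell\log\sup_k\Theta_k(r)\Big)\ge
\min\Big\{\dmin-C\eta,\ \min_{\Delta\in\mathcal T_\eta}\kappa(\Delta)\Big\}\ge\kappa_*-C\eta,
\end{equation}
with $C$ independent of $\eta$. This proves the first half of \eqref{goal}.

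\medskip
\noindent{\sc Lower bound.} Fix $\Delta$ with $\kappa(\Delta)<\infty$, take the measures of Lemma \ref{dual}, and let $\eta>0$. For each non-zero $\nu_{ij}$, apply (F5) to its normalization, with length $\lfloor\ell\,\nu_{ij}(X)\rfloor$. Glue the segments into periodic orbits, in the order $(a+1,b)$, $v$, $(a,b+1)$. For one $k=O(\ell)$ we obtain at least
$$
\exp\Big(\ell\sum h(\nu_{ij})-O(\eta\ell)\Big)
$$
distinct points $p\in\Fix T^k$. The interval $[0,k)$ is cut into consecutive intervals $I_{ij}$ such that
$$
S_{I_{ij}}g(p)=\ell\,\nu_{ij}(g)+O(\eta\ell)\qquad\text{for }g=\phi,u,s .
$$

Put $N^+=\sum i|I_{ij}|$ and $N^-=\sum j|I_{ij}|$. Because of the order chosen, the windows $[0,N^+)$ and $[-N^-,0)$ cover $I_{ij}$ exactly $i$ and $j$ times modulo $k$. By the two equalities of Lemma \ref{dual}, the sum of $u$ over the first window and the sum of $s$ over the second are $\ell+O(\eta\ell)$. As $u,s\ge c$, it follows that $n^\pm(p,r)=N^\pm+O(\eta\ell)$. Hence
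$$
e^{S_k\phi(p)}\mu_r(p)\ge\exp\Big(\ell\sum(1+i+j)\nu_{ij}(\phi)-O(\eta\ell)\Big).
$$
Summing over $p$ gives $\Theta_k(r)\ge r^{\kappa(\Delta)+O(\eta)}$. This proves the second half of \eqref{goal}.

The left side of \eqref{finite} is now known to equal $\kappa_*$. If $\kappa_*<\dmin$, take $\eta$ small in \eqref{finite} to see that the infimum is attained in $\mathcal T_\eta$.
\end{proof}

\subsection{When do the two spectra coincide?}

By Theorem \ref{spectra}, $\cR=\cW$ if and only if $\kappa=D_2$. In three familiar situations the answer is the same as for cylinders.

\begin{proposition}
Suppose that $X$ is a conformal repeller, or that $T$ is an area-preserving surface diffeomorphism, or that $\mu$ is the SRB measure of a hyperbolic attractor on a surface. Then $\kappa=\dmin$, and $\cR=\cW$ if and only if $\cM$ is linear.
\end{proposition}

\begin{proof}
For repellers we saw that $\sup\mu_r\le r^{\dmin-o(1)}$. In the area-preserving case the two terms of $d(\nu)$ are equal. In the SRB case the first term is identically $1$. In both cases $\dmin$ is the sum of the minima of the two terms. So the argument for repellers, applied to each half of \eqref{ball}, gives the same bound. Lemma \ref{trace} then gives $\kappa\ge\dmin$, and equality holds by Theorem \ref{kappa}.

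The bound also shows that the convex function $\cM(q)-q\dmin$ is non-positive on $(-\infty,0]$. If $D_2=\dmin$, it vanishes at the interior point $-1$. It then vanishes on this half-line, and everywhere by analyticity. Conversely, suppose that $\cM(q)=qD_2$. For $q<0$ and periodic $p$ we have $\int\mu_r^{-q}d\mu\ge\mu_{r/2}(p)^{1-q}$, so $qD_2\ge(q-1)d(\nu_p)$. Letting $q\to-\infty$ gives $D_2\le\dmin=\kappa$.
\end{proof}

Dissipative horseshoes behave differently, even when the source is a fair coin. Consider a linear horseshoe with two branches. Branch $n\in\{1,2\}$ expands by $2^{Lu_n}$ and contracts by $2^{-Ls_n}$, where
$$
(u_1,u_2)=(N^{-2},\eta),\qquad(s_1,s_2)=(\eta,1).
$$
Here $N\ge1$ is an integer, $\eta>0$, and $L$ is large enough for the horseshoe to exist. Let $\mu$ be its measure of maximal entropy, so that $\phi=-\log2$.

\begin{proposition}
Let $\eta$ be small enough, depending on $N$.
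\begin{itemize}
\item[(a)] If $N=1$, then $\kappa=D_2<\dmin$. Thus $\cR=\cW$, although $\cM$ is not linear.
\item[(b)] If $N\ge4$, then $\kappa<\dmin<D_2$. The infimum defining $\kappa$ is attained, and only at triangles with $a+1>N/9$.
\end{itemize}
\end{proposition}

\begin{proof}
All exponents are proportional to $1/L$, so we compute with $L=1$. Admissibility at the vertex $(i,j)$ reads
\begin{equation}\label{adm}
2^{\,i\alpha/N^2+\eta j\beta}+2^{\,\eta i\alpha+j\beta}\le2^{1+i+j}.
\end{equation}
As $\eta\to0$,
$$
D_2\to(N^2+1)\log_23,\qquad\dmin\to\min_{0<t<1}\Big(\frac{N^2}t+\frac1{1-t}\Big)=(N+1)^2 .
$$

(a) Here $D_2=2\alpha_0$, where $y=2^{\alpha_0}$ and $z=2^{\eta\alpha_0}$ satisfy $y+z=4$. So $D_2<2\log_23<10/3$, while $\dmin\to4$. The function $\cM$ is not linear, by \eqref{renyi} and because $u_1\ne u_2$. We must show that $\kappa(\Delta)\ge D_2$ for every $\Delta$. By symmetry we may assume that $a\ge b$.

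If $a=b$, then $|i-j|\le1$ at each vertex. Since $yz\le4$, we have $y^iz^j+z^iy^j\le2^{1+i+j}$. Thus $(\alpha_0,\alpha_0)$ is admissible.

If $(a,b)=(1,0)$, take $(\alpha,\beta)=(4/3,2)$. For $\eta=0$, inequality \eqref{adm} is strict at $(1,0)$, $(2,0)$, $(1,1)$ and $(2,1)$. So it holds for small $\eta$, and $\kappa(\Delta)\ge10/3$.

In the remaining cases take
$$
\alpha=\frac1{1+\eta}\Big(1+\frac b{a+1}\Big),\qquad\beta=\frac1{1+\eta}\Big(1+\frac a{b+1}\Big).
$$
At each vertex, $i\alpha$ and $j\beta$ are at most $(i+j)/(1+\eta)$, so \eqref{adm} holds. The quantity $\frac b{a+1}+\frac a{b+1}$ increases with $a\ge b$. It equals $2$ at $(2,0)$, and is at least $4/3$ at $(b+1,b)$ for $b\ge1$. Hence $\alpha+\beta\ge10/(3(1+\eta))>D_2$.

(b) For $N\ge4$ we have $(N+1)^2<(N^2+1)\log_23$, so $\dmin<D_2$. Put $c_N=\log_2(2^{N+1}-1)\in(N,N+1)$. Let $(\alpha,\beta)$ be admissible for a triangle containing $(N,0)$ and $(N-1,1)$.

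If $\alpha,\beta\ge0$, these two vertices give $\alpha\le Nc_N$ and $\beta\le c_N$. If $\beta<0$, the first gives $\alpha+\beta\le N(N+1)$. If $\alpha<0$, the second gives $\alpha+\beta\le N+1$, provided that $\eta<1/N$. In all cases $\alpha+\beta\le(N+1)c_N$. For small $\eta$ we therefore have $\kappa\le(N+1)c_N<\dmin$, and the infimum is attained by Theorem \ref{kappa}.

Finally, for an arbitrary triangle take $\alpha=N^2(1+\frac1{3(a+1)})$ and $\beta=0$. We may assume that $\eta\alpha\le1/2$. For $1\le i\le a+1$, the left side of \eqref{adm} is at most $2^i(2^{1/3}+2^{-1/2})<2^{1+i}$. For $i=0$ it equals $2$. So the pair is admissible, and $\kappa(\Delta)<(N+1)^2$ forces $N^2<3(a+1)(2N+1)\le9N(a+1)$.
\end{proof}

\section{Final comments and open questions}\label{final}

\subsection{What a time series measures}

For $q<q_+$ the function $\tau_r^q$ is integrable, so its Birkhoff averages along a typical orbit converge to its integral. For rapidly mixing systems, Theorem \ref{spectra} thus justifies the method of \cite{G,JKLPS} wherever $\cM(q)\ge-\kappa$. Beyond that point the method returns $-\kappa/q$ instead of $D_{1-q}$. Uniform hyperbolicity plays no role in this conclusion. The divergence of moments found in \cite{CU} for the Manneville-Pomeau map is tied to its slow mixing.

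Several questions remain. For non-conformal or non-uniformly hyperbolic systems we have not shown that $\cM$ and $\kappa$ are exact, and we have no analogue of \eqref{intro2}. Also, our estimates lose factors $r^{o(1)}$. For Gibbs measures one would like to know the moments up to constants.

\subsection{Related works}

The form of \eqref{intro1}, and that of the rate function for $\xi>0$, come from the work on cylinders in \cite{CU,AACG,CR}. There the cut-off for Gibbs measures is always the analogue of $\dmin$. The proofs rest on exponential approximations or on decoupling inequalities between words, neither of which is available here.

Applying decay of correlations to bump functions on a net is the method of Saussol \cite{S}. Key-lemma \ref{key} is a higher-moment form of an argument of Galatolo \cite{Ga}. The combination of Kac's lemma and Jensen's inequality at the end of the proof of Theorem \ref{spectra} appears in \cite{M}. Passing to the last visit of a cluster is familiar in extreme value theory for a fixed target. In Section \ref{SA} it is adapted to a target that drifts along the cluster.

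\section{Appendix}

We justify two standard facts used above. Both rely on a Markov coding of $X$ by a mixing subshift of finite type \cite{Bo}.

\medskip
\noindent{\sc Exponential mixing.} A Lipschitz function $g$ lifts to a H\"older function. The lift is within $C\theta^n\|g\|$ of a function of the coordinates $|j|\le n/3$, for some $\theta<1$. Make this replacement for $g_1,\dots,g_p$. The resulting factors depend on blocks at distance at least $n/3$ from one another. For events $E,F$ that depend on coordinates on opposite sides of such a gap, a Gibbs measure of a H\"older potential satisfies
$$
|\mu(E\cap F)-\mu(E)\mu(F)|\le C\theta^n\mu(E)\mu(F),
$$
after increasing $\theta<1$ if necessary \cite{Bo}. Apply this $p-1$ times. Conformality is not used.

\medskip
\noindent{\sc Formula \eqref{renyi}} (compare \cite[Chapter 7]{P}). Stop the future of each sequence at the first word $w^+$ on whose cylinder the supremum of the Birkhoff sum of $u$ reaches $\ell$. Stop the past at a word $w^-$ in the same way, using $s$. The cylinders $[w^-w^+]$ form a partition. By \eqref{ball}, $\mu_r\backsim\mu[w^-w^+]$ on each of them. Let $\nu^u$ and $\nu^s$ be the Gibbs measures of the two potentials of zero pressure in \eqref{renyi}. Summing over allowed concatenations, we find
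$$
\int\mu_r^{-q}\,d\mu\backsim\sum\mu[w^-w^+]^{1-q}\backsim r^{-t^u(q)-t^s(q)}\sum\nu^s[w^-]\,\nu^u[w^+].
$$
The last sum equals the sum of $\nu^s[a]\nu^u[b]$ over allowed transitions $ab$, which is a positive constant. Analyticity of $t^u$ and $t^s$ follows from that of the pressure and the implicit function theorem.

\end{document}
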